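# A short proof of Samart's hypergeometric formula for a modified Mahler measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samart expressed a modified Mahler measure of $y^2+(x^2-\alpha x)y+x$, for $-1<\alpha<3$ and $\alpha\neq0$, in terms of a ${}_4F_3$ function. His formula has a factor equal to $1$ for $\alpha<0$ and to $-2$ for $\alpha>0$. We give a short proof using only basic complex analysis. Both sides turn out to be averages of logarithms of roots of the cubic $t^3-\alpha t+2\cos\phi$, and the factor $-2$ comes from the formula for the product of the roots.

## 1. Introduction

Let $n(\alpha)$ be the Mahler measure of
$$Q_\alpha(x,y)=y^2+(x^2-\alpha x)y+x,$$
that is, the mean of $\log|Q_\alpha|$ over $|x|=|y|=1$. The roots in $y$ are
$$y_\pm(x)=-(x^2-\alpha x)\left(\frac12\pm\sqrt{\frac14-\frac1{x(x-\alpha)^2}}\right).$$
We use the principal square root. Its real part is nonnegative, so $|y_+|\ge|y_-|$. For $-1<\alpha<3$ put
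$$c=\arccos\frac{\alpha-1}{2},\qquad J(\alpha)=\frac1\pi\int_c^\pi\log|y_+(e^{i\theta})|\,d\theta,\qquad \tilde n(\alpha)=n(\alpha)-3J(\alpha).$$

Define also
$$H(\alpha)=\operatorname{Re}\left(\log\alpha-\frac{2}{\alpha^3}\,{}_4F_3\Big(\tfrac43,\tfrac53,1,1;\,2,2,2;\,\frac{27}{\alpha^3}\Big)\right).$$
Here ${}_4F_3$ is the principal branch, which is holomorphic off $[1,\infty)$. Thus $H$ is harmonic on the connected open set
$$D=\{\alpha\in\mathbb C:\alpha^3\notin[0,27]\}.$$
On the cut, $H$ is defined by its boundary values. Proposition B below shows that these exist and agree from the two sides.

**Theorem** (Samart [S, Theorem 1]). *For $\alpha\in(-1,3)\setminus\{0\}$,*
$$\tilde n(\alpha)=\frac{4}{1-3\operatorname{sgn}\alpha}\,H(\alpha).$$
*That is, $\tilde n=H$ on $(-1,0)$ and $\tilde n=-2H$ on $(0,3)$.*

### Previous work

The family was studied by Boyd [B] and Rodriguez Villegas [RV]. The identity $n=H$ for large $|\alpha|$ is known from [RV] and Rogers [R, Theorem 3.1].

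The only earlier proof of the Theorem that I know is Samart's. It has four stages.

1. Differentiating in $\alpha$ gives a sum of incomplete elliptic integrals.
2. These are combined into a complete integral, using a Möbius map and a biquadratic correspondence. The correspondence is found with the PSLQ algorithm and verified by computer algebra.
3. The result is reduced to Legendre form. It is then matched with $H'$ through three hypergeometric transformations, due to Rogers–Zudilin, Ramanujan and Pfaff.
4. Two constants of integration are determined from $n(-1)$ and $n(3)$.

Tao and Guo [TG] apply the Theorem to $L$-values; see also [ST]. Nemoto [N] obtains related hypergeometric formulas for regulators of Hesse cubics, using motivic cohomology and known formulas for their periods.

### What is new

The new contribution is the proof, which needs none of these four stages. It compares two integral formulas directly: Proposition A for $\tilde n$, and Proposition B for $H$. Its tools are Cauchy's theorem, Rouché's theorem, Jensen's formula and the identity principle. No result of the cited papers is assumed, and every calculation can be done by hand.

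Two ideas are borrowed. The constant-term expansion in Section 3 is the method of [RV]. Identity (6) expresses the symmetry $(x,y)\mapsto(1/y,1/x)$ of the curve $Q_\alpha=0$, which Samart uses for another purpose in [S, Lemma 9].

Samart also proves a separate result, the evaluation of $\tilde n(2)$ as an $L$-value [S, Theorem 2]. We do not reprove it, although its geometric ingredient follows at once from Proposition A (see Section 5).

## 2. The modified Mahler measure as a real integral

Fix $\alpha\in(-1,3)$ and put
$$p(t)=\alpha t-t^3,\qquad \psi(t)=\arccos\frac{p(t)}2 .$$
The principal arccosine maps $\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$ biholomorphically onto the strip $0<\operatorname{Re}z<\pi$. We first check where $\psi$ is defined.

On $[0,\infty)$ the function $p$ is strictly concave, with $p(0)=0$ and $p(1)>-2$. Hence $p(\lambda)=-2$ for a unique $\lambda>0$, and $\lambda>1$. Also $p(t)<3t-t^3\le2$ for $t>0$. Since $p$ is odd,
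$$\{t\in\mathbb R:|p(t)|<2\}=(-\lambda,\lambda).\tag{1}$$
So $\psi$ is real, continuous and piecewise monotone on $[-\lambda,\lambda]$, and smooth in the interior. It satisfies
$$\psi(0)=\frac\pi2,\qquad\psi(1)=c,\qquad\psi(\lambda)=\pi,\qquad\psi(-t)=\pi-\psi(t).$$

Now suppose that $t$ is not real, $|t|\le1$, and $p(t)$ is real. The real cubic $T^3-\alpha T+p(t)$ then has roots $t$, $\bar t$ and $-2\operatorname{Re}t$. Taking their product gives $|p(t)|=2|t|^2|\operatorname{Re}t|<2$. Together with (1), this shows that *$\psi$ is holomorphic in a neighbourhood of the closed unit disc.*

**Proposition A.** *For $-1<\alpha<3$,*
$$\tilde n(\alpha)=-\frac1\pi\int_{-\lambda}^{\lambda}\log|t|\,d\psi(t).$$

*Proof.* By Cauchy's theorem, the function
$$U(z)=\operatorname{Re}\int_0^z\Big(\psi(t)-\frac\pi2\Big)\frac{dt}t$$
is well defined on the closed unit disc. Writing $\psi=a+ib$, we have
$$p=2\cos a\cosh b-2i\sin a\sinh b,\qquad 0<a<\pi.\tag{2}$$
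On the imaginary axis $p$ is purely imaginary, so $a=\pi/2$ there. Hence *$U$ vanishes on the imaginary axis.*

**Step 1: $\tilde n$ in terms of $U$.** We have
$$Q_\alpha(t^2,y)=y^2-t\,p(t)\,y+t^2=\big(y-te^{i\psi(t)}\big)\big(y-te^{-i\psi(t)}\big).$$
Put $b(\theta)=\operatorname{Im}\psi(e^{i\theta/2})$. Then $\log|y_\pm(e^{i\theta})|=\pm|b(\theta)|$. Jensen's formula and symmetry under complex conjugation give $\pi n(\alpha)=\int_0^\pi|b(\theta)|\,d\theta$.

By (2), $b(\theta)$ has the sign of
$$-\operatorname{Im}p(e^{i\theta/2})=\sin\frac{3\theta}2-\alpha\sin\frac\theta2=2(\cos\theta-\cos c)\sin\frac\theta2 .$$
This is positive on $(0,c)$ and negative on $(c,\pi)$. Moreover $\frac{d}{d\theta}U(e^{i\theta/2})=-\frac12b(\theta)$, and $U(i)=0$. Therefore
$$\pi\tilde n(\alpha)=\int_0^cb(\theta)\,d\theta+2\int_c^\pi b(\theta)\,d\theta=2U(1)+2U(e^{ic/2}).\tag{3}$$

**Step 2: the two values of $U$.** Integration by parts along $[0,1]$ gives
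$$U(1)=-\int_0^1\log t\,d\psi(t).\tag{4}$$
We claim that
$$U(e^{ic/2})=-\int_1^\lambda\log t\,d\psi(t).\tag{5}$$

Consider the path
$$u=u(t)=t^{-1/2}e^{i\psi(t)/2},\qquad1\le t\le\lambda.$$
It lies in the closed unit disc. It runs from $e^{ic/2}$ to $i\lambda^{-1/2}$, where $U$ vanishes. Since $u^2+\bar u^2=p(t)/t=\alpha-t^2$, we have
$$p(u)=u(t^2+\bar u^2)=t^{3/2}e^{i\psi(t)/2}+t^{-3/2}e^{-i\psi(t)/2}=2\cos\frac{\psi(t)-3i\log t}{2}.$$
The argument of the last cosine has real part in $(0,\pi/2]$, so
$$\psi(u)=\frac{\psi(t)-3i\log t}{2}.\tag{6}$$

Write $\ell=\log t$ and $\psi=\psi(t)$. Then $du/u=\frac12(-d\ell+i\,d\psi)$, and integrating along the path gives
$$
\begin{aligned}
-U(e^{ic/2})&=\frac14\operatorname{Re}\int_{t=1}^{\lambda}(\psi-\pi-3i\ell)(-d\ell+i\,d\psi)\\
&=\frac14\int_{t=1}^{\lambda}\big((\pi-\psi)\,d\ell+3\ell\,d\psi\big)=\int_{t=1}^{\lambda}\ell\,d\psi .
\end{aligned}
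$$
The last equality is an integration by parts, in which $(\pi-\psi)\ell$ vanishes at both ends. This proves (5).

By (3), (4) and (5), $\pi\tilde n(\alpha)=-2\int_0^\lambda\log t\,d\psi(t)$. Since $\psi'$ is even, the proposition follows. ∎

## 3. The hypergeometric function and the smallest root

For $\alpha\in\mathbb C\setminus\{0\}$ and $\phi\in[0,\pi]$, put $s=2\cos\phi$. Let $t_1,t_2,t_3$ be the roots of
$$f(t)=t^3-\alpha t+s,$$
ordered so that $|t_1|\le|t_2|\le|t_3|$. We will use
$$|t_1t_2t_3|=|s|,\qquad\int_0^\pi\log|s|\,d\phi=0.\tag{7}$$
The second identity is Jensen's formula, because $|s|=|1+e^{2i\phi}|$.

**Proposition B.** *The function $H$ extends continuously from $D$ to $\mathbb C\setminus\{0\}$, and for every $\alpha\neq0$,*
$$H(\alpha)=-\frac1\pi\int_0^\pi\log|t_1|\,d\phi .$$

*Proof.* By (7), the right side equals
$$M(\alpha)=\frac1\pi\int_0^\pi\log|t_2t_3|\,d\phi.$$
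Since $\alpha\ne0$, at most one root is zero. So the integrand is jointly continuous in $(\alpha,\phi)$, and $M$ is continuous on $\mathbb C\setminus\{0\}$. The set $D$ is connected and dense. By the identity principle, it therefore suffices to show that $M$ is harmonic on $D$ and equals $H$ for $|\alpha|>3$.

**Step 1: $M$ is harmonic on $D$.** Suppose that $|t_1|=|t_2|$. Write $t_1=\rho e^{i\beta}$ and $t_2=\rho e^{-i\beta}$, with $\rho\in\mathbb C\setminus\{0\}$ and $\beta$ real. Then $t_3=-k\rho$, where $k=2\cos\beta$, and the ordering of the roots gives $1\le k^2\le4$. Vieta's formulas give $\alpha=(k^2-1)\rho^2$ and $s=k\rho^3$. Hence
$$\alpha^3=(k^2-1)^2(1-k^{-2})\,s^2\in[0,27].$$

So for $\alpha\in D$ we have $|t_1|<|t_2|$ for every $\phi$. The root $t_1$ is then simple and depends holomorphically on $\alpha$. The same holds for the nonvanishing product $t_2t_3=t_1^2-\alpha$. Thus $\log|t_2t_3|$ is harmonic on $D$, and so is its average $M$.

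**Step 2: $M=H$ for $|\alpha|>3$.** On $|t|=1$ we have $|t^3+s|\le3<|\alpha t|$. By Rouché's theorem, $|t_1|<1<|t_2|$. By Jensen's formula, $\log|t_2t_3|$ is then the mean over $|t|=1$ of
$$\log|f(t)|=\log|\alpha|-\operatorname{Re}\sum_{m\ge1}\frac{(t^2+s/t)^m}{m\,\alpha^m}.$$
The series converges uniformly in $t$ and $\phi$. The mean of $(t^2+s/t)^m$ over $t$ is $\binom{3j}{j}s^{2j}$ if $m=3j$, and is zero if $3\nmid m$. The mean of $s^{2j}$ over $\phi$ is $\binom{2j}{j}$. Hence
$$M(\alpha)=\log|\alpha|-\operatorname{Re}\sum_{j\ge1}\frac{a_j}{\alpha^{3j}},\qquad a_j=\frac{(3j)!}{3j\,(j!)^3}.$$
Here $a_1=2$ and $a_{j+1}/a_j=27j(j+\frac13)(j+\frac23)/(j+1)^3$. So the sum is $2\alpha^{-3}\,{}_4F_3(\frac43,\frac53,1,1;2,2,2;27\alpha^{-3})$, and $M(\alpha)=H(\alpha)$. ∎

## 4. Proof of the Theorem

Let $\alpha\in(-1,3)\setminus\{0\}$. In Proposition A, substitute $\phi=\psi(t)$ on each interval where $\psi$ is monotone. By (1), for $0<\phi<\pi$ the solutions of $\psi(t)=\phi$ in $(-\lambda,\lambda)$ are exactly the real roots of $f$. Also $\psi'=f'/(2\sin\psi)$ has the sign of $f'$. Therefore
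$$\tilde n(\alpha)=-\frac1\pi\int_0^\pi S(\phi)\,d\phi,\qquad S(\phi)=\sum_{r\in\mathbb R,\ f(r)=0}\operatorname{sgn}\big(f'(r)\big)\log|r|.\tag{8}$$

We discard the finitely many $\phi$ for which $s=0$ or $f$ has a multiple root. If $f$ has just one real root $r$, then $f'(r)>0$. In that case the other roots $w,\bar w$ satisfy $|w|^2=r^2-\alpha$, because $f(t)=(t-r)(t^2+rt+r^2-\alpha)$. There are three cases.

* **$\alpha<0$.** Then $f$ is increasing, so it has one real root $r$, and $|r|<|w|$. Hence $S=\log|t_1|$.

* **$\alpha>0$, one real root.** Now $|w|<|r|$, so $|t_1|=|w|$ and $|s|=|r|\,|t_1|^2$. Hence $S=\log|r|=\log|s|-2\log|t_1|$.

* **$\alpha>0$, three real roots.** From left to right, the signs of $f'$ at the roots are $+,-,+$. The roots sum to zero, so the middle one has the smallest modulus. Hence again $S=\log|t_2t_3|-\log|t_1|=\log|s|-2\log|t_1|$.

Insert these values in (8), and apply (7) and Proposition B. This gives $\tilde n(\alpha)=H(\alpha)$ for $\alpha<0$, and $\tilde n(\alpha)=-2H(\alpha)$ for $\alpha>0$. ∎

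## 5. A by-product: an explicit closed path

Let $\eta=\log|x|\,d\arg y-\log|y|\,d\arg x$. To relate $\tilde n$ to $L$-values, Samart shows in [S, Lemma 9] that $-2\pi\tilde n(\alpha)$ is the integral of $\eta$ over a closed path on $Q_\alpha=0$ that is anti-invariant under complex conjugation. Proposition A supplies such a path explicitly:
$$\gamma(t)=\big(t^2,\;te^{i\psi(t)}\big),\qquad-\lambda\le t\le\lambda.$$
Both endpoints equal $(\lambda^2,-\lambda)$, and $\overline{\gamma(t)}=\gamma(-t)$. Along $\gamma$ we have $\eta=2\log|t|\,d\psi(t)$, which has an integrable singularity at $t=0$. So Proposition A says exactly that
$$\tilde n(\alpha)=-\frac1{2\pi}\int_\gamma\eta .$$
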